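\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\dep}[1]{\mathrel{\not\downarrow_{#1}}}
\newcommand{\B}{\mathbf{B}}

\title[Bi-embeddability without regular types]{Bi-embeddability and dimension without regular types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sufficiently saturated models of a complete theory have the Schr\"oder--Bernstein property if and only if the theory is stable and has no nomadic types. This settles the strictly stable case, left open by Goodrick and Laskowski. The proof works in continuous logic, and so also shows that a continuous theory with the Schr\"oder--Bernstein property is stable, answering a question of Berenstein, Cuervo Ovalle, and Goldbring. The main step is a classification of the sufficiently saturated models of any nonmultidimensional stable theory, obtained without regular types.
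\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class of models has the \emph{Schr\"oder--Bernstein property} (SB) if any two of its members that embed elementarily into each other are isomorphic. A theory has SB if the class of all its models does. The study of this property goes back to Nurmagambetov, who treated totally transcendental theories, and to Goodrick \cite{goodrick}, who showed that it implies superstability. In \cite{gl}, Goodrick and Laskowski asked when the \emph{sufficiently saturated} models of a theory have SB. They call a nonalgebraic stationary type $p$ \emph{nomadic} if, for some automorphism $f$ of the monster model, $p$ is orthogonal to $f^n(p)$ for all $n \ge 1$. They prove:

\begin{fact}[Theorem 3.11 in \cite{gl}]\label{gl-fact}
Let $T$ be a superstable first-order theory. The $a$-saturated models of $T$ have SB if and only if $T$ has no nomadic types.
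\end{fact}

For unstable first-order theories SB fails at every level of saturation (see \cite[Theorem 1.1]{gl}), so the strictly stable case remained. The proof of Fact \ref{gl-fact} classifies models by the dimensions of their regular types, and in a stable theory a type can be orthogonal to all regular types. In continuous logic this happens even for $\omega$-stable theories. There the unstable case was open as well: Berenstein, Cuervo Ovalle, and Goldbring \cite[Question 1.1]{bcg} ask whether a continuous theory with SB must be stable.

We solve both problems. Throughout, a \emph{theory} is a complete theory in continuous first-order logic. Classical theories are the special case of a discrete metric. Our main result is (see Theorem \ref{main}):

\begin{thm}\label{intro-main}
For any theory $T$, the following are equivalent.
\begin{enumerate}
\item $T$ is stable and has no nomadic types.
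\item The $(2^{|T|})^+$-saturated models of $T$ have SB.
\item For some $\kappa$, the $\kappa$-saturated models of $T$ have SB.
\end{enumerate}
\end{thm}

\begin{cor}\label{intro-stable}
A continuous theory with SB is stable and nonmultidimensional.
\end{cor}

\begin{remark}
In \cite{bcg}, stability is deduced from SB for Keisler's general real-valued theories, and the question for continuous theories is left open. Argoty, Berenstein, and Cuervo Ovalle \cite{abc} showed that a continuous theory which is stable but not superstable fails SB. With Corollary \ref{intro-stable}, it follows that SB implies superstability.
\end{remark}

\begin{cor}\label{intro-constants}
A theory has an expansion by constants whose sufficiently saturated models have SB if and only if it is stable and nonmultidimensional.
\end{cor}

\begin{remark}\label{shortfall}
Goodrick and Laskowski also suggest that Fact \ref{gl-fact} might hold for stable theories with no increase in saturation, that is, for $a$-saturated models. We do not prove this sharper statement in general. The saturation we need is $\delta(T)^+$, where $\delta(T) \le 2^{|T|}$ is $|T|$ plus the supremum of the sizes of families of pairwise orthogonal nonalgebraic types. So we obtain the sharper statement for those countable strictly stable theories in which all such families are countable.
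\end{remark}

The positive half of Theorem \ref{intro-main} comes from a classification (Theorem \ref{classification}). For each cardinal $\nu > |T|$, take the types that have a Morley sequence of length $\nu$ in $M$, and let $\B_\nu(M)$ be their double orthogonal. In a nonmultidimensional theory, the sequence of the $\B_\nu(M)$, up to conjugacy, is a complete invariant for $\delta(T)^+$-saturated models $M$. The prototype is Maharam's classification of measure algebras \cite{maharam}.

One step of the proof resembles Vasey's construction of good frames \cite{vasey}, which builds on VanDieren's weak extension and uniqueness properties of splitting \cite{vandieren}. There, nonforking over $M$ is witnessed by nonsplitting over a small submodel over which $M$ is universal. Any small configuration over the witness can be copied into $M$, and so properties that depend on the witness become outright properties of sufficiently saturated models. We already have forking for types, and we use a similar device for \emph{orthogonality classes} instead. A regular type nonorthogonal to a saturated model $M$ is equivalent to a type over $M$, but we cannot rely on this for other types. So we fix a small witness $A \subseteq M$ over which the parameters of the type are independent from $M$, and run an entire forking chain inside $M$ above $A$. This shows that a family of types which detects all types over $M$ detects all types nonorthogonal to $M$ (Theorem \ref{density}). The same device gives the realization and tightness lemmas of Section \ref{dim-sec}. In the unstable case, we use the failure of local character of splitting along a chain of universal models.

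Orthogonality in strictly stable theories was studied by Shelah \cite[Chapter V]{shelah} and Hernandez \cite{hernandez}, and for one-based theories by Hart, Pillay, and Starchenko \cite{hps}. We have not been able to consult \cite{hernandez}, and the classical case of some lemmas in Sections \ref{bool-sec} and \ref{dim-sec} may overlap with it.

Section \ref{prelim} collects background. In Section \ref{bool-sec} we show that nonorthogonal types have a common part. Section \ref{dim-sec} develops dimension, and Section \ref{iso-sec} proves the classification. The counterexamples to SB are built in Section \ref{fail-sec}, and the results above are deduced in Section \ref{main-sec}. Each of Sections \ref{bool-sec}--\ref{iso-sec} opens with the hypotheses in force in it.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}

We use continuous logic as presented in \cite{bbhu, bu}. Nothing is lost in the arguments by thinking of a classical theory. Fix a theory $T$ with monster model $\C$, and let $\theta := |T|$ be the cardinality of the language plus $\aleph_0$. Models are complete elementary submodels of $\C$. The \emph{size} $\|A\|$ of a set is its density character. A set or tuple is \emph{small} if it has size at most $\theta$. We write $a \equiv_A b$ for $\tp(a/A) = \tp(b/A)$. Imaginaries will not be needed.

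In the rest of this section, $T$ is stable.

\subsection{Forking and orthogonality}

We write $A \ind{C} B$ for forking independence. It satisfies invariance, symmetry, monotonicity, transitivity, finite character, and extension. Types over models are stationary and definable. For small $a$ and any $B$, there is a small $B_0 \subseteq B$ with $a \ind{B_0} B$. See \cite[Section 14]{bbhu} and \cite[Section 8]{bu}. The last property has two standard consequences.

\begin{fact}[Local character]\label{lc} \
\begin{enumerate}
\item If $a$ is small and $(B_i)_{i < \theta^+}$ is increasing, then $a \ind{B_i} B_{i+1}$ for some $i$.
\item If $J$ is an independent family over $A$ and $C$ is any set, then after deleting at most $\|C\| + \theta$ members of $J$ we have $J \ind{A} C$.
\end{enumerate}
\end{fact}

Unless a domain is specified, a \emph{type} is a complete type over $\C$ in at most $\theta$ variables. A type $p$ is \emph{based on} a set $B$ if it does not fork over some small model contained in $B$. Its restriction to $B$ is written $p|B$. For a model $M$, let $S(M)$ be the set of types based on $M$. We identify $\tp(a/M)$ with its nonforking extension in $S(M)$. A type is \emph{algebraic} if it is realized in one (equivalently, every) model on which it is based. If $p$ is based on $B$, a \emph{Morley sequence of $p$ over $B$} is a family of realizations of $p|B$ independent over $B$.

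The next lemma resembles the use of witnesses in \cite{vasey}. The model $A$ is the witness.

\begin{lem}[Copying over a witness]\label{copy}
Let $\kappa > \theta$, let $M$ be $\kappa$-saturated, and let $A \subseteq M$ be a model of size less than $\kappa$ with $B \ind{A} M$. If $c$ is small and $c \ind{A} B$, then there is $c'$ in $M$ with $c' \equiv_{AB} c$.
\end{lem}
\begin{proof}
Realize $\tp(c/A)$ in $M$ and use stationarity.
\end{proof}

Types $p$ and $q$ are \emph{orthogonal}, written $p \perp q$, if for every $B$ on which both are based, any realizations of $p|B$ and $q|B$ are independent over $B$. A type is orthogonal to itself exactly when it is algebraic.

\begin{fact}\label{orth} \
\begin{enumerate}
\item Let $M$ be $\theta^+$-saturated and let $p, q \in S(M)$ be nonorthogonal. There is a small model $A \subseteq M$ on which both are based such that, for every $B \supseteq A$, some realizations of $p|B$ and $q|B$ are dependent over $B$.
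\item Let $p$ and the $q_i$ be based on $B$, with $p \perp q_i$ for all $i$. Any realization of $p|B$ is independent over $B$ from any $B$-independent family of realizations of the $q_i|B$. Hence a union of Morley sequences over $B$ of pairwise orthogonal types is independent over $B$.
\end{enumerate}
\end{fact}
\begin{proof}
If $B \subseteq B'$ and $ab \ind{B} B'$, then $a \ind{B} b$ if and only if $a \ind{B'} b$. So a set over which $p$ and $q$ have dependent realizations can be enlarged at will, and then shrunk to a small model containing a given small base $A_0 \subseteq M$ of $p$ and $q$. Moving that model into $M$ over $A_0$ gives (1). For (2), use induction on finite subfamilies.
\end{proof}

For a class $H$ of types, $H^\perp$ is the class of types orthogonal to every member of $H$. We write $p \perp H$ for $p \in H^\perp$. The class $H$ is \emph{closed} if $H = H^{\perp\perp}$. Every class of the form $H^\perp$ is closed. We write $s \le p$ for $s \in \{p\}^{\perp\perp}$. Closed classes are closed downward under $\le$.

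\subsection{Primary models}

We say that $B$ \emph{dominates} $C$ over $A$ if $d \ind{A} B$ implies $d \ind{A} C$ for all $d$. The following is classical \cite[Chapter IV]{shelah}. We check that the proof works in continuous logic.

\begin{fact}\label{primary}
Let $\kappa > \theta$ be regular and let $B$ be a set. There is a $\kappa$-saturated model $P \supseteq B$ such that:
\begin{enumerate}
\item Every elementary map from $B$ into a $\kappa$-saturated model extends to $P$.
\item $B$ dominates $P$ over every $\kappa$-saturated model $L \subseteq B$.
\end{enumerate}
\end{fact}
\begin{proof}
Call a complete $1$-type over a set $D$ \emph{isolated} if it is the only extension to $D$ of its restriction to some subset of size less than $\kappa$. Any $1$-type over a subset of $D$ of size less than $\kappa$ extends to an isolated one. To see this, fix a formula $\varphi(x,y)$ and rationals $r < s$. Any consistent set of conditions has a consistent extension by finitely many conditions over $D$ which, for each $b$ from $D$, is inconsistent with one of $\varphi(x,b) \le r$ and $\varphi(x,b) \ge s$. Otherwise we would get an infinite binary tree, contradicting stability. Do this in turn for all $r < s$ and all $\varphi$ in a dense set of $\theta$ formulas.

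Now work in a $\kappa$-saturated model containing $B$. Starting from $B$, keep adjoining new elements whose type over the current set is isolated, for as long as possible. The resulting set $P$ realizes every $1$-type over its subsets of size less than $\kappa$. So it is a $\kappa$-saturated model, and (1) follows by induction along the construction.

For (2), it suffices to show that if $L \subseteq D$, $\tp(c/D)$ is isolated, and $d$ is a finite tuple with $d \ind{L} D$, then $d \ind{L} Dc$. Suppose not. By finite and local character, there are a model $A \subseteq L$ and a set $D_0$ with $A \subseteq D_0 \subseteq D$ and $\|D_0\| < \kappa$ such that $\tp(c/D_0)$ has only one extension to $D$, and
\[ d \ind{A} D, \qquad D_0 \ind{A} L, \qquad c \dep{D_0} d. \]
By Lemma \ref{copy} there is $d' \in L$ with $d' \equiv_{D_0} d$. Then $\tp(c/D_0)$ has both a forking and a nonforking extension to $D_0d' \subseteq D$, a contradiction.
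\end{proof}

We call such a $P$ \emph{$\kappa$-primary over $B$}. By (1), it can be chosen inside any $\kappa$-saturated model containing $B$.

\subsection{Multidimensionality and nomadic types}

\begin{mydef}
Let $\delta(T)$ be $\theta$ plus the supremum of the cardinalities of families of pairwise orthogonal nonalgebraic types, or $\infty$ if there is no bound. $T$ is \emph{nonmultidimensional} if $\delta(T) < \infty$, and \emph{multidimensional} otherwise.
\end{mydef}

A nonalgebraic restriction of a nomadic type to one variable is nomadic. So allowing $\theta$ variables does not affect whether $T$ has nomadic types.

\begin{lem}\label{nmd}
Suppose some nonalgebraic type is orthogonal to $S(M)$ for some $\theta^+$-saturated $M$. Then $T$ is multidimensional, and for every set $C$ there is a type which is nomadic via an automorphism fixing $C$ pointwise. If there are no such type and model, then $\delta(T) \le 2^\theta$.
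\end{lem}
\begin{proof}
Let $p \perp S(M)$ be nonalgebraic and based on the small model $B$. Take a small model $A \subseteq M$ with $B \ind{A} M$, and a copy $B' \subseteq M$ of $B$ over $A$. The corresponding conjugate of $p$ lies in $S(M)$, so is orthogonal to $p$. By stationarity, the conjugates of $p$ along any Morley sequence of $\tp(B/A)$ over $AC$ are pairwise orthogonal. Long sequences give $\delta(T) = \infty$. The shift of a $\mathbb{Z}$-indexed sequence gives a nomadic type.

For the last statement, fix a $\theta^+$-saturated $M$ of cardinality at most $2^\theta$. Then $|S(M)| \le 2^\theta$, so it suffices to show that no $q$ is nonorthogonal to $\theta^+$ pairwise orthogonal types $p_i$. If it were, then over a suitable set a realization of $q$ would fork with a realization of each $p_i$. The latter realizations are independent, contradicting Fact \ref{lc}(2).
\end{proof}

\section{Common parts from nonorthogonality}\label{bool-sec}

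\begin{hypothesis}
$T$ is stable and $M$ is a $\theta^+$-saturated model.
\end{hypothesis}

Call $H \subseteq S(M)$ \emph{predense in $S(M)$} if every nonalgebraic member of $S(M)$ is nonorthogonal to a member of $H$. This says nothing directly about types based outside $M$. Our first result removes that limitation.

\begin{thm}[Going up]\label{density}
If $H$ is predense in $S(M)$, then every type orthogonal to $H$ is orthogonal to $S(M)$.
\end{thm}
\begin{proof}
Suppose $r \perp H$, but $r \not\perp q$ for some $q \in S(M)$. Take a small set $B$ on which both are based and over which they have dependent realizations. Choose a witness: a small model $A \subseteq M$ on which $q$ is based, with $B \ind{A} M$. Replacing $B$ by $BA$, we have $A \subseteq B$, and there are $e \models q|B$ and $d \models r|B$ with $d \dep{B} e$.

We build small sets $C_i \subseteq M$, small models $A_i \subseteq M$, and types $q_i \in S(M)$ as follows, stopping at the first $\gamma$ for which $q_\gamma$ is algebraic.
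\begin{enumerate}
\item $C_0 = A$, $q_0 = q$, $C_i \subseteq A_i$, and $C_i = \bigcup_{j<i} C_j$ for $i$ limit.
\item $q_i$ does not fork over $C_i$, and $q_i|A_j = q_j|A_j$ for $j < i$.
\item $C_{i+1} = A_if_i$, where $f_i \models t_i|A_i$ for some $t_i \in H$ based on $A_i$.
\item $q_{i+1}|C_{i+1}$ forks over $A_i$.
\end{enumerate}

\paragraph{This is possible}
At a limit $i$, let $q_i$ be a nonforking extension of $\bigcup_{j<i} q_j|A_j$. If $q_i$ is nonalgebraic, pick $t_i \in H$ nonorthogonal to it, and take $A_i \supseteq C_i$ as in Fact \ref{orth}(1). Realize $t_i|A_i$ by some $f_i$ in $M$. Then $q_i|A_i$ has a forking extension to $A_if_i$, and we let $q_{i+1}$ be a global nonforking extension of that type. By Fact \ref{lc}(1), we stop at some $\gamma < \theta^+$. Let $e^*$ in $M$ realize $q_\gamma$, and let $A_\gamma \subseteq M$ be a small model containing $C_\gamma e^*$.

\paragraph{This is enough}
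By (2), $e^* \ind{C_i} A_i$ for all $i \le \gamma$. Also $e^* \models q|A$ and $B \ind{A} M$, so $e^* \models q|B$. Choose $d^*$ with $e^*d^* \equiv_B ed$ and $d^* \ind{Be^*} M$. We show by induction on $i \le \gamma$ that $d^* \ind{B} C_i$ and $d^* \ind{B} A_i$.

The first statement is trivial at $0$ and follows from finite character at limits. Assume it for $i$. From $B \ind{C_i} A_ie^*$ and $e^* \ind{C_i} A_i$ we get $e^* \ind{BC_i} A_i$. Since $d^* \ind{BC_ie^*} A_i$, it follows that $d^* \ind{BC_i} A_i$, and hence $d^* \ind{B} A_i$. If $i < \gamma$, then $d^* \models r|BA_i$, and $f_i \models t_i|BA_i$ because $B \ind{A_i} M$. As $r \perp t_i$, we conclude that $d^* \ind{B} C_{i+1}$.

For $i = \gamma$ we obtain $d^* \ind{B} e^*$, a contradiction.
\end{proof}

The next lemma is a familiar argument with Morley sequences.

\begin{lem}\label{morley}
Let $q$ be based on $A$, let $A \subseteq B$, and let $e \models q|A$. Suppose every finite Morley sequence of $q$ over $B$ is independent from $e$ over $B$. Then $B$ dominates $e$ over $A$.
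\end{lem}
\begin{proof}
Suppose $d$ is finite, $d \ind{A} B$, and $d \dep{A} e$. Choose a model $A' \supseteq Ad$ with $A' \ind{Ad} Be$. Then $A' \ind{A} B$. Put $e_0 := e$, and for $0 < i < \theta^+$ let $e_i$ realize the nonforking extension of $\tp(e/A')$ to $A'B(e_j)_{j<i}$. The sequence $(e_i)_{i<\theta^+}$ is indiscernible over $A'$, and $(e_i)_{i>0} \ind{A} B$.

Each $e_i$ forks with $d$ over $A$, so the sequence is not independent over $A$, by Fact \ref{lc}(2). Let $n$ be least such that $e_0, \dots, e_n$ is dependent over $A$. By indiscernibility, $\bar e := (e_1, \dots, e_n)$ is independent over $A$, so $e \dep{A} \bar e$. But $\bar e$ is a Morley sequence of $q$ over $B$. By assumption $\bar e \ind{B} e$, and so $\bar e \ind{A} e$, a contradiction.
\end{proof}

\begin{lem}[Comparison]\label{comparison}
Let $H \subseteq S(M)$, $p \in S(M) \cap H^{\perp\perp}$, and $e \models p|M$. There is an $M$-independent family $J$ of at most $\theta$ realizations over $M$ of members of $H$ such that $J$ dominates $e$ over $M$. Moreover, $J$ dominates $e$ over any $C \subseteq M$ with $Je \ind{C} M$.
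\end{lem}
\begin{proof}
Start with $J$ empty. As long as some realization of $t|MJ$ with $t \in H$ forks with $e$ over $MJ$, add it to $J$. By local character, this stops in fewer than $\theta^+$ steps.

Let $L'$ be $\theta^+$-primary over $MJe$, and let $L \subseteq L'$ be $\theta^+$-primary over $MJ$. If $t \in H$ and $f \models t|L$, then $f \ind{M} Je$ by the choice of $J$. So $f \ind{M} L'$, and hence $f \ind{L} e$. By Fact \ref{orth}(1), $\tp(e/L) \perp H$, and therefore $\tp(e/L) \perp p$. By Fact \ref{orth}(2) and Lemma \ref{morley}, $L$ dominates $e$ over $M$. Since $J$ dominates $L$ over $M$, it dominates $e$ over $M$.

For the last part, let $d \ind{C} J$. Conjugating over $CJe$, we may assume $dJe \ind{C} M$. Then $d \ind{M} J$, so $d \ind{M} e$, and so $d \ind{C} e$.
\end{proof}

\begin{thm}[Common parts]\label{meet}
If $p, r \in S(M)$ are nonorthogonal, there is a nonalgebraic $s \in S(M)$ with $s \le p$ and $s \le r$.
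\end{thm}
\begin{proof}
Suppose not, and let $H := S(M) \cap (\{p\}^\perp \cup \{r\}^\perp)$. Each nonalgebraic $s \in S(M)$ is nonorthogonal to some $t \in \{p\}^\perp \cup \{r\}^\perp$. Moving a base of $t$ into $M$ over small bases of $p$, $r$, and $s$, we may take $t \in H$. So $H$ is predense in $S(M)$, and $p \in H^{\perp\perp}$ by Theorem \ref{density}.

Let $e \models p|M$ and take $J$ from Lemma \ref{comparison}. Partition $J$ as $E \cup F$, where the members of $E$ realize types orthogonal to $r$ and those of $F$ realize types orthogonal to $p$. Choose $d \models r|M$ with $d \dep{M} e$ and $d \ind{Me} J$. By Fact \ref{orth}(2), $e \ind{M} F$. So $de \ind{M} F$, and $d \models r|MF$. By Fact \ref{orth}(2) again, $d \ind{MF} E$. Thus $d \ind{M} J$, and so $d \ind{M} e$, a contradiction.
\end{proof}

\begin{cor}\label{difference}
If $\B' \subsetneq \B$ are closed classes, then $\B$ contains a nonalgebraic type orthogonal to $\B'$.
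\end{cor}
\begin{proof}
Any $p \in \B \setminus \B'$ is nonorthogonal to some $r \perp \B'$. Apply Theorem \ref{meet} in a $\theta^+$-saturated model on which $p$ and $r$ are based.
\end{proof}

\section{Dimension without regular types}\label{dim-sec}

\begin{hypothesis}
$T$ is stable, $M$ is a $\theta^+$-saturated model, and $\nu$ ranges over cardinals greater than $\theta$.
\end{hypothesis}

There are two natural ways to measure a type in $M$: by the length of its Morley sequences, and by the size of a set that exhausts it.

\begin{mydef} \
\begin{enumerate}
\item $D_\nu(M)$ is the set of $q \in S(M)$ such that $M$ contains a Morley sequence of $q$ of length $\nu$, over some small model in $M$ on which $q$ is based. Let $\B_\nu(M) := D_\nu(M)^{\perp\perp}$.
\item A type $s$ is \emph{tight over} $B \subseteq M$ (in $M$) if $s$ is based on $B$ and every realization of $s|B$ realizes $s|M$.
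\end{enumerate}
\end{mydef}

The classes $\B_\nu(M)$ decrease with $\nu$ and increase with $M$. For every automorphism $g$ of $\C$ we have $g(\B_\nu(M)) = \B_\nu(g(M))$. Tightness is preserved when $B$ is enlarged inside $M$. The next two lemmas show that the two measurements determine each other.

\begin{lem}[Realization]\label{realization}
For $q \in S(M)$, the following are equivalent.
\begin{enumerate}
\item $q \in D_\nu(M)$.
\item $q$ is orthogonal to every type that is tight over a set of size less than $\nu$.
\item Whenever $q$ is based on $D \subseteq M$, $\|D\| < \nu$, $C \subseteq M$ is small, and $e \models q|D$, there is $e'$ in $M$ with $e' \models q|D$ and $e' \equiv_C e$.
\end{enumerate}
In particular, $D_\nu(M) = \B_\nu(M) \cap S(M)$.
\end{lem}
\begin{proof}
Assume (1), and suppose $s \not\perp q$ is tight over $B$, where $\|B\| < \nu$. By Fact \ref{orth}(1), we may assume that $q$ is based on $B$ and that $s|B$ and $q|B$ have dependent realizations. By Fact \ref{lc}(2), $q|B$ is realized in $M$. So some realization of $s|B$ forks with $M$ over $B$, a contradiction. This proves (2).

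Assume (2), and let $D, C, e$ be as in (3). Take forking extensions of $\tp(e/DC)$ over further finite subsets of $M$ for as long as possible. By local character, we reach a small $A$ with $C \subseteq A \subseteq M$ and an extension of $\tp(e/DC)$ to $DA$ that has no forking extension to $M$. Extend it to $s \in S(M)$, and enlarge $A$, keeping it small, so that $s$ is based on $A$. Then $s$ is tight over $DA$, so $s \perp q$.

Choose a small $D_0 \subseteq D$ on which $q$ is based, with $A \ind{D_0} D$. Let $e'$ in $M$ realize $s|AD_0$. Then $e' \equiv_C e$ and $e' \models q|D_0$. As $s \perp q$, Lemma \ref{morley} shows that $AD_0$ dominates $e'$ over $D_0$. Hence $e' \ind{D_0} D$, that is, $e' \models q|D$. This proves (3).

Given (3), a Morley sequence of length $\nu$ is built by induction, so (1) holds. Finally, the tight types in (2) lie in $D_\nu(M)^\perp$. So every member of $\B_\nu(M) \cap S(M)$ satisfies (2).
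\end{proof}

\begin{lem}[Tightness]\label{tight}
A type $q \in S(M)$ is tight over a set of size at most $\nu$ if and only if $q \perp \B_{\nu^+}(M)$.
\end{lem}
\begin{proof}
Left to right follows from Lemma \ref{realization}. Assume $q \perp \B_{\nu^+}(M)$, and let $H$ be the set of types that are tight over a set of size at most $\nu$.

First, $q \in H^{\perp\perp}$. Otherwise Theorem \ref{meet}, applied in a larger model, gives a nonalgebraic $s \le q$ with $s \perp H$. Then $s$ is orthogonal to $H \cup D_{\nu^+}(M)$, which is predense in $S(M)$ by Lemma \ref{realization}. By Theorem \ref{density}, $s \perp q$. Since $s \le q$, we get $s \perp s$, a contradiction.

Let $e \models q|M$. Lemma \ref{comparison} gives a family $J$ of realizations of at most $\theta$ types $s_i \in H$. Fix a small model $C \subseteq M$ with $Je \ind{C} M$. Then $q$ and the $s_i$ are based on $C$, and $J$ dominates $e$ over $C$. Choose $B$ with $C \subseteq B \subseteq M$ and $\|B\| \le \nu$ such that each $s_i$ is tight over $B$, and $B$ contains a Morley sequence of each $s_i$ over $C$ of length $\theta^+$.

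\emph{Claim.} Any $B$-independent family of realizations of types $s_i|B$ is independent from $M$ over $B$.

It suffices to treat finite families, by induction. Let $\bar a f$ be such a family, where $f \models s_i|B\bar a$ and $\bar a \ind{B} M$. Suppose $f \dep{B\bar a} m$ for some finite $m$ from $M$. Choose a small $B_0$ with $C \subseteq B_0 \subseteq B$, $m \ind{B_0} B$, and $f \dep{B_0\bar a} m$. We copy $\bar a$ into $B$ over the witness $B_0$. By Fact \ref{lc}(2), applied to the long Morley sequences one term of $\bar a$ at a time, there is $\bar a'$ in $B$ with $\bar a' \equiv_{B_0} \bar a$. Both tuples are independent from $B_0m$ over $C$, so $\bar a' \equiv_{B_0m} \bar a$.

Choose $f'$ with $\bar a'f' \equiv_{B_0m} \bar af$ and $f' \ind{B_0m\bar a'} B$. Then $mf' \ind{B_0\bar a'} B$, so $f' \models s_i|B$. By tightness, $f' \models s_i|M$. This contradicts $f' \dep{B_0\bar a'} m$ and proves the claim.

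Now let $e_1 \models q|B$. Choose $J_1$ with $J_1e_1 \equiv_C Je$ and $J_1 \ind{Ce_1} B$. Then $J_1 \ind{C} B$, so $J_1 \ind{C} M$ by the claim. By domination, $e_1 \ind{C} M$. Thus $q$ is tight over $B$.
\end{proof}

The following types take the place of the regular ones.

\begin{mydef}
A nonalgebraic type $q$ is \emph{$\nu$-homogeneous for $M$} if $q \in \B_\nu(M)$ and $q \perp \B_{\nu^+}(M)$. It is \emph{homogeneous for $M$} if this holds for some $\nu$.
\end{mydef}

Types that are homogeneous for $M$ with different cardinals are orthogonal. In particular, $q$ and $M$ determine $\nu$.

\begin{lem}[Existence]\label{homogeneous}
For every nonalgebraic $p \in S(M)$, there is $q \le p$ in $S(M)$ which is homogeneous for $M$.
\end{lem}
\begin{proof}
Let $\mu$ be the least cardinal such that $p$ is nonorthogonal to some $s$ that is tight over a set of size at most $\mu$. It exists because $p$ is tight over $M$. By saturation $p \in D_{\theta^+}(M)$, so $\mu > \theta$ by Lemma \ref{realization}. The same lemma gives $p \in D_\mu(M)$ and $s \perp \B_{\mu^+}(M)$. Hence a common part of $p$ and $s$, as given by Theorem \ref{meet}, is $\mu$-homogeneous.
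\end{proof}

An arbitrary maximal Morley sequence need not exhaust its type. We show that a carefully chosen one does, following the plan of Maharam's proof.

\begin{lem}[Bases]\label{basis}
Let $q$ be $\nu$-homogeneous for $M$ and based on $A \subseteq M$, where $\|A\| < \nu$. Then $M$ contains a Morley sequence $J$ of $q$ over $A$ such that $|J| = \nu$ and $q$ is tight over $AJ$.
\end{lem}
\begin{proof}
By Lemma \ref{tight}, $q$ is tight over some $B$ of size at most $\nu$. List the finite tuples from a dense subset of $B$ as $(b_\alpha)_{\alpha<\nu}$. We build an increasing continuous chain $(J_\alpha)_{\alpha \le \nu}$ of Morley sequences of $q$ over $A$ in $M$ such that:
\begin{enumerate}
\item $J_0 = \emptyset$ and $1 \le |J_{\alpha+1} \setminus J_\alpha| \le \theta$.
\item Every finite Morley sequence of $q$ over $AJ_{\alpha+1}$ (in $\C$) is independent from $b_\alpha$ over $AJ_{\alpha+1}$.
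\end{enumerate}

\paragraph{This is possible}
We have $q \in D_\nu(M)$, so the type of any finite Morley sequence of $q$ also lies in $D_\nu(M)$. Given $J_\alpha$, first add one more term, using Lemma \ref{realization}(3). Let $D$ denote $A$ together with the current sequence, so $\|D\| < \nu$.

Suppose a finite Morley sequence $\bar e$ of $q$ over $D$ forks with $b_\alpha$ over $D$. Fix a small model $A_0 \subseteq A$ on which $q$ is based. There is a small $C$ with $A_0 \subseteq C \subseteq Db_\alpha$ and $\bar e \dep{A_0} C$. By Lemma \ref{realization}(3), $M$ contains a Morley sequence $\bar e'$ of $q$ over $D$ with $\bar e' \equiv_C \bar e$. It also forks with $b_\alpha$ over $D$. Add it to the sequence and repeat. By local character for $b_\alpha$, this stops in fewer than $\theta^+$ steps.

\paragraph{This is enough}
Let $J := J_\nu$ and $e \models q|AJ$. For each $\alpha$, the family $(J \setminus J_{\alpha+1}) \cup \{e\}$ is a Morley sequence over $AJ_{\alpha+1}$. By (2) and finite character, $e \ind{AJ} b_\alpha$. So $e \models q|AJB$, and therefore $e \models q|M$.
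\end{proof}

\section{Getting an isomorphism}\label{iso-sec}

\begin{hypothesis}
$T$ is stable and nonmultidimensional, and $\delta := \delta(T)$.
\end{hypothesis}

\begin{lem}\label{family}
Let $M$ be $\delta^+$-saturated. There are a set $A \subseteq M$ of size at most $\delta$ and a family $H$ of pairwise orthogonal types based on $A$ such that:
\begin{enumerate}
\item Each $q \in H$ is $\nu_q$-homogeneous for $M$, for some $\nu_q > \delta$.
\item No nonalgebraic type is orthogonal to $H$.
\item Every automorphism fixing $A$ pointwise preserves each $\B_\nu(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H \subseteq S(M)$ be a maximal family of pairwise orthogonal types that are homogeneous for $M$. Then $|H| \le \delta$, so all its members are based on some $A \subseteq M$ of size at most $\delta$. By saturation $S(M) = D_{\delta^+}(M)$, which gives (1).

By Lemma \ref{homogeneous} and maximality, $H$ is predense in $S(M)$. So a type orthogonal to $H$ is orthogonal to $S(M)$ by Theorem \ref{density}, and is algebraic by Lemma \ref{nmd}. This is (2).

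For (3), it suffices to show that $\B_\nu(M) = \{q \in H \mid \nu_q < \nu\}^\perp$. Homogeneity gives the inclusion from left to right. If it were proper, Corollary \ref{difference} would give a nonalgebraic type on the right which is orthogonal to $\B_\nu(M)$. Such a type is orthogonal to all of $H$, contradicting (2).
\end{proof}

\begin{thm}[The classification theorem]\label{classification}
Let $M$ and $N$ be $\delta^+$-saturated. Then $M \cong N$ if and only if there is an automorphism $g$ of $\C$ such that $g(\B_\nu(M)) = \B_\nu(N)$ for all $\nu > \theta$.
\end{thm}
\begin{proof}
An isomorphism extends to such an automorphism. For the converse, replace $M$ by $g(M)$, so that $\B_\nu(M) = \B_\nu(N)$ for all $\nu$.

Apply Lemma \ref{family} to $M$, obtaining $A$ and $H$, and to $N$, obtaining $A'$ and $H'$. By saturation, some automorphism fixing $A'$ pointwise sends $A$ into $N$. It preserves each $\B_\nu(N)$. So after applying it to $M$, $A$, and $H$, we may also assume that $A \subseteq M \cap N$.

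Each $q \in H$ is now $\nu_q$-homogeneous for both models, and $\|A\| < \nu_q$. By Lemma \ref{basis}, there are Morley sequences $J_q \subseteq M$ and $J_q' \subseteq N$ of $q$ over $A$, both of cardinality $\nu_q$, such that $q$ is tight over $AJ_q$ in $M$ and over $AJ_q'$ in $N$. Let $J := \bigcup_{q \in H} J_q$ and $J' := \bigcup_{q \in H} J_q'$. Both families are independent over $A$ by Fact \ref{orth}(2). So any bijections $J_q \to J_q'$, together with the identity on $A$, form an elementary map $f_0$ from $AJ$ onto $AJ'$.

We claim that the only $\theta^+$-saturated model $P$ with $AJ \subseteq P \subseteq M$ is $M$. If $m \in M \setminus P$, then $\tp(m/P)$ is nonorthogonal to some $q \in H$. By Fact \ref{orth}(1), some realization of $q|P$ forks with $m$ over $P$, contradicting tightness. The same holds for $AJ'$ and $N$.

By the claim, $M$ is $\theta^+$-primary over $AJ$, so $f_0$ extends to an elementary embedding $f \colon M \to N$. Its image is $\theta^+$-saturated and contains $AJ'$. By the claim for $N$, $f$ is onto.
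\end{proof}

\section{Building counterexamples}\label{fail-sec}

In this section, $T$ is arbitrary. Say that $T$ \emph{strongly fails SB} if, for all cardinals $\kappa$ and $\chi$, there are $\chi$ pairwise bi-embeddable and pairwise nonisomorphic $\kappa$-saturated models of $T$.

We first use that any two universal models of the same size are bi-embeddable. The unstable case adapts the classical argument that a union of saturated models need not be saturated (compare \cite{ag}).

\begin{prop}\label{fail-universal}
If $T$ is unstable, or stable and multidimensional, then $T$ strongly fails SB.
\end{prop}
\begin{proof}
Let $\lambda > \theta$ be a strong limit cardinal. Take an elementary chain $(U_\rho)$ indexed by the cardinals $\theta \le \rho < \lambda$, where $U_\rho$ is $\rho^+$-saturated of size at most $2^\rho$. Let $U$ be the closure of its union. Every model of size at most $\lambda$ embeds into $U$: send the $\alpha$th point of a dense subset into $U_{|\alpha| + \theta}$. So any two models of size at most $\lambda$ that contain a copy of $U$ are bi-embeddable.

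We prove the following for all large enough regular $\mu$.
\begin{quote}
$(*)$ If $\lambda$ is a strong limit cardinal with $\cf(\lambda) > \mu$, there is a model $N$ of size at most $\lambda$, containing a copy of $U$, which is $\mu$-saturated but not $(2^\mu)^+$-saturated.
\end{quote}
This suffices: apply $(*)$ with a single $\lambda$ to regular cardinals $\mu_\alpha \ge \kappa$, $\alpha < \chi$, such that $2^{\mu_\alpha} < \mu_\beta$ whenever $\alpha < \beta$. Note that $\lambda^\mu = \lambda$ in $(*)$. So every set of size at most $\lambda$ lies in a $\mu$-saturated model of size at most $\lambda$.

Suppose first that $T$ is unstable. Let $I$ be a $(2^\lambda)^+$-saturated dense linear order. By the order property and compactness, there are a formula $\varphi$, reals $r < s$, and finite tuples $(a_t, b_t)_{t \in I}$ such that $\varphi(a_t, b_u) \le r$ for $t < u$ and $\varphi(a_t, b_u) \ge s$ for $t > u$. Build an increasing chain $(M_i)_{i<\mu}$ of $\mu$-saturated models of size at most $\lambda$, with $U \subseteq M_0$, and points $u_i < v_i$ of $I$ such that:
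\begin{enumerate}
\item $u_j < u_i < v_i < v_j$ for $j < i$.
\item $b_{u_i} \equiv_{M_i} b_{v_i}$, and both tuples lie in $M_{i+1}$.
\end{enumerate}
This can be done because more than $2^\lambda$ points lie in all the earlier intervals, while there are at most $2^\lambda$ types of finite tuples over $M_i$.

The model $N := \bigcup_{i<\mu} M_i$ is $\mu$-saturated. The set of conditions
\[ \{\varphi(x, b_{u_i}) \ge s,\ \varphi(x, b_{v_i}) \le r \mid i < \mu\} \]
is consistent by (1). By (2) it splits over every $M_i$, so it is realized in none of them. Thus $N$ is not $\mu^+$-saturated.

Suppose now that $T$ is stable and multidimensional. By Lemma \ref{nmd}, there are a model $M_0$ and a nonalgebraic $p \perp S(M_0)$. Let $\mu > \|M_0\| + \theta$ be regular. Choose a $\mu$-saturated $X \supseteq M_0$ of size at most $2^\mu$ on which $p$ is based. Choose a model $M \supseteq M_0$ of size at most $\lambda$ containing a copy of $U$, with $M \ind{M_0} X$. Let $N$ be $\mu$-primary over $XM$. It has size at most $\lambda$.

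Let $e \models p|X$. Each finite tuple from $M$ realizes over $X$ a member of $S(M_0)$, so $e \ind{X} M$. By domination, $e \ind{X} N$. As $p$ is nonalgebraic, $e$ does not lie in $N$. So $N$ omits $p|X$ and is not $(2^\mu)^+$-saturated.
\end{proof}

In the remaining case we shift dimensions along the orbit of a nomadic type, as Goodrick \cite{goodrick} does for regular types.

\begin{prop}\label{fail-nomadic}
If $T$ is stable, nonmultidimensional, and has a nomadic type, then $T$ strongly fails SB.
\end{prop}
\begin{proof}
Let $p$ be nomadic via $f$. The types $p_n := f^n(p)$, $n < \omega$, are pairwise orthogonal. We may assume that $\kappa > \theta$ is regular and $\chi > \delta(T)$. Choose a $\kappa$-saturated model $L$ on which $p$ is based, with $f(L) = L$. Choose distinct cardinals $\lambda_\alpha > \|L\| + \theta$ for $\alpha < \chi$, and a cardinal $\lambda$ above all of them.

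Let $J_0^\alpha$ be a Morley sequence of $p_0$ over $L$ of length $\lambda_\alpha$. For $n \ge 1$, let $J_n^\alpha$ be a Morley sequence of $p_n$ over $L$ of length $\lambda$. The union $J^\alpha$ of these sequences is independent over $L$. Let $M_\alpha$ be $\kappa$-primary over $LJ^\alpha$.

For any $\alpha$ and $\beta$, the restriction of $f$ to $L$ extends to an elementary map sending each $J_n^\alpha$ into $J_{n+1}^\beta$. So $M_\alpha$ embeds into $M_\beta$.

If $e \models p_0|LJ_0^\alpha$, then $e \ind{L} J^\alpha$ by Fact \ref{orth}(2), and so $e \ind{L} M_\alpha$. Thus $p_0$ is tight over $LJ_0^\alpha$ in $M_\alpha$. Also $p_0 \in D_{\lambda_\alpha}(M_\alpha)$. By Lemma \ref{tight}, $p_0$ is $\lambda_\alpha$-homogeneous for $M_\alpha$.

The set of $\nu$ for which some type is $\nu$-homogeneous for a given model is an isomorphism invariant. It has at most $\delta(T)$ members, since different cardinals give orthogonal types. So each isomorphism class contains $M_\alpha$ for at most $\delta(T)$ indices $\alpha$, and there are $\chi$ classes.
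\end{proof}

\section{The main theorems}\label{main-sec}

\begin{thm}\label{main}
Let $T$ be a complete theory, classical or continuous.
\begin{enumerate}
\item If $T$ is stable and has no nomadic types, then $\delta(T) \le 2^{|T|}$ and the $\delta(T)^+$-saturated models of $T$ have SB.
\item Otherwise, for every $\kappa$ there are arbitrarily large families of pairwise bi-embeddable, pairwise nonisomorphic $\kappa$-saturated models of $T$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is Propositions \ref{fail-universal} and \ref{fail-nomadic}.

In (1), Lemma \ref{nmd} gives $\delta(T) \le 2^{|T|}$. Let $M$ and $N$ be $\delta(T)^+$-saturated, with elementary embeddings $f \colon M \to N$ and $g \colon N \to M$. Extend $f$ and $g$ to automorphisms of $\C$, and put $h := gf$. Fix $\nu > \theta$ and let $\B := \B_\nu(M)$. Since $h(M) \subseteq g(N) \subseteq M$, we have
\[ h(\B) \subseteq g(\B_\nu(N)) \subseteq \B. \]
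Suppose $h(\B) \ne \B$. By Corollary \ref{difference}, there is a nonalgebraic $p \in \B$ with $p \perp h(\B)$. For $n \ge 1$ we have $h^n(p) \in h^n(\B) \subseteq h(\B)$, so $p$ is nomadic, a contradiction. Hence $g(\B_\nu(N)) = \B_\nu(M)$ for all $\nu > \theta$, and $M \cong N$ by Theorem \ref{classification}.
\end{proof}

Theorem \ref{intro-main}, Corollary \ref{intro-stable}, and the claim in Remark \ref{shortfall} follow at once. It remains to consider expansions by constants. For the class of all models of a classical theory, the corresponding result is the theorem of \cite{gl} that such an expansion with SB exists exactly when the theory is superstable and nonmultidimensional.

\begin{proof}[Proof of Corollary \ref{intro-constants}]
Naming constants changes neither stability nor orthogonality. If $T$ is stable and multidimensional, then every expansion by constants has a nomadic type, by Lemma \ref{nmd}. So the condition is necessary, by Theorem \ref{main}(2).

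Conversely, let $T$ be stable and nonmultidimensional, and name a $\theta^+$-saturated model $L$. By Theorem \ref{main}(1), it suffices to show that no type $p$ is nomadic via an automorphism $f$ fixing $L$ pointwise.

Suppose there are such $p$ and $f$. By Lemma \ref{nmd}, $p$ is nonorthogonal to some $q \in S(L)$. Take a model $B \supseteq L$ on which $p$ is based, with $b \models p|B$ and $e \models q|B$ dependent over $B$. Let $B_n := f^n(B)$ for $n < \omega$. We may assume $e \ind{L} \bigcup_k B_k$. Choose $b_n$ with $eb_nB_n \equiv_L ebB$ and $b_n \ind{B_ne} \bigcup_k B_k$. Then $b_n$ realizes $f^n(p)$ over $\bigcup_k B_k$. These types are pairwise orthogonal, so we have
\[ eb_nB_n \equiv_L ebB, \qquad e \ind{L} \textstyle\bigcup_k B_k, \qquad b_n \ind{B_n} (B_kb_k)_{k \ne n}. \]
By definability of types over models, these conditions together form a partial type. By compactness, they are satisfied by a family $(B_i, b_i)_{i<\theta^+}$. Over $\bigcup_i B_i$, the $b_i$ are independent and each of them forks with $e$. This contradicts Fact \ref{lc}(2).
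\end{proof}

\section{Conclusion and further work}

For sufficiently saturated models, instability and nomadic types are the only obstructions to the Schr\"oder--Bernstein property, in classical and in continuous logic. Homogeneous types, which are chosen relative to the model, do the work that regular types do in the superstable case.

Sections \ref{bool-sec} and \ref{dim-sec} need only $|T|^+$-saturation. The proof of Theorem \ref{main} therefore shows that, in a stable theory without nomadic types, bi-embeddable $|T|^+$-saturated models have conjugate invariants $\B_\nu$. The extra saturation is used only to place the bases of a whole family of homogeneous types inside both models while leaving room over them. We do not know whether it can be removed from Theorem \ref{main}(1). Nor do we know whether every superstable nonmultidimensional continuous theory has an expansion by constants for which the class of \emph{all} models has SB.

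\end{document}
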